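\documentclass[11pt, reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{approxthm}{Ramified Approximation}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathrm{alg}}
\newcommand{\CK}{\mathbb{C}_K}
\newcommand{\mm}{\mathfrak{m}}

\title{Ramified Approximation by Elements of Least Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Faber proved that a Galois-invariant disk over a complete discretely valued
  field contains a generator of a separable purely wild extension, with control
  on its residue field and value group. His argument uses MacLane's inductive
  valuations and the Berkovich line. We give an elementary proof of about a
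  page: take a point of least degree in the disk, and apply the ultrametric
  inequality and the binomial theorem. As an application, we give a short proof
  of his theorem on semistable reduction of elliptic curves, with the same
  degree bounds.
\end{abstract}


\section{Introduction}

The notation below is in force throughout:
\begin{center}
\begin{tabular}{lcl}
  $K$ & \hspace{0.5cm} & a field, complete for a nontrivial discrete valuation $v$ \\
  $K_\alg$, $\CK$ & & an algebraic closure of $K$ and its completion, both valued by $v$ \\
  $\tilde L$ & & the residue field of a subfield $L \subset \CK$ \\
  $p$ & & the characteristic of $\tilde K$ if this is positive, and $1$ otherwise \\
  $G_K$ & & the group of $K$-automorphisms of $K_\alg$, acting on $\CK$ by continuity
\end{tabular}
\end{center}

A \textbf{disk} of radius $\rho \in \mathbb{R} \cup \{\infty\}$ is a set of the
form
\[
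   D(a,\rho) = \{ b \in \CK \colon v(b-a) \ge \rho \}.
\]
A $G_K$-invariant disk need not meet $K$, and one would like to know how far
$K$ must be enlarged before it does. Ax showed that an extension of $p$-power
degree is enough \cite[Lemma~2]{Ax}. Benedetto conjectured that the extension
can also be made totally ramified when $\tilde K$ is perfect
\cite[Conj.~2]{Benedetto}, and Rozensztajn obtained a partial result over
$p$-adic fields \cite[Thm.~1.1.1]{Rozensztajn}. The conjecture was settled by
Faber \cite{Faber}.

Following \cite{Faber}, call a finite extension $L/K$ \textbf{weakly totally
ramified} when $\tilde L/\tilde K$ is purely inseparable, and \textbf{purely
wild} when, in addition, the index $[v(L^\times) : v(K^\times)]$ is a power
of~$p$. Our purpose is to give a simple proof of Faber's main theorem. We state
it in a form that says which element to take.

\begin{approxthm}
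  Let $D$ be a $G_K$-invariant disk that meets $K_\alg$, and let $\alpha$ be
  any element of $D \cap K_\alg$ of least degree over $K$. For every $\beta \in
  D \cap K_\alg$, we have:
  \begin{enumerate}
  \item[(a)] $\tilde K \subset \widetilde{K(\alpha)} \subset
    \widetilde{K(\beta)}$ and $v(K^\times) \subset v\big(K(\alpha)^\times\big)
    \subset v\big(K(\beta)^\times\big)$.
  \item[(b)] The extension $K(\alpha)/K$ is purely wild.
  \item[(c)] The degree $[K(\alpha):K]$ is a power of $p$ and a divisor of
    $[K(\beta):K]$. Thus $\alpha \in K$ if $p = 1$.
  \end{enumerate}
  Furthermore:
  \begin{enumerate}
  \item[(d)] If $D$ has finite radius, then some element of least degree is
    separable over $K$.
  \end{enumerate}
\end{approxthm}

\begin{remark}
  The statement in \cite{Faber} is that, given $\beta$, some separable $\alpha
  \in D$ satisfies (a)--(c). It does not mention the radius. An invariant disk
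  of infinite radius containing $\beta$ is just $\{\beta\}$, with $\beta$
  purely inseparable over $K$. If $\beta \in K$ there is nothing to prove, and
  otherwise the disk has no separable element. So the hypothesis in (d) cannot
  be dropped.
\end{remark}

The idea of the proof is as follows. Every nonzero $x \in K(\alpha)$ equals
$g(\alpha)$ for a polynomial $g \in K[z]$ whose degree is too small for it to
have a root in $D$. Hence $g$ is constant on $D$, up to factors congruent
to~$1$. Evaluating $g$ at $\beta$ shows that $x$ agrees, up to such a factor,
with an element of $K(\beta)$. Evaluating $g$ at the conjugates of $\alpha$
shows that $x^q$ agrees in the same sense with an element of $K$, where $q$ is
a power of $p$. These two facts give (a) and~(b).

The proof in \cite[\S\S3--5]{Faber} instead identifies MacLane's inductive
valuations with points of the Berkovich line over $K$, and locates $\alpha$ by
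counting the branches that split off over $\CK$ along a chain of approximants
to $\beta$. It has the merit of providing an algorithm for $\alpha$, which our
proof does not.

Elements of least degree in a disk have a long history under the name of
\emph{minimal pairs}, introduced by Alexandru, Popescu, and Zaharescu
\cite{APZ1,APZ2}. Lemma~\ref{lem:constant} below is a standard tool of that
theory. Part~(a) is a form of the ``fundamental principle'' of
Popescu--Zaharescu \cite{PZ} and Khanduja--Saha \cite{KS}; see also
\cite[\S2]{DN}. Part~(d) is essentially \cite[Thm.~3.1]{APZ2}, and we prove it
with the perturbation used in \cite[\S2]{Faber}. Part~(b) is the heart of the
theorem, and it too can be extracted from this literature. Give $K(z)$ the
valuation attached to $D$. Dutta shows that the henselization of $K(z)$
contains the maximal tame subextension of $K(\alpha)/K$, and that $K$ is
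algebraically closed in this henselization when all conjugates of $\alpha$ lie
in $D$ \cite[Thm.~1.3, Cor.~5.3]{Dutta2}. Dutta and Novacoski deduce a case of
(b) in this way \cite[Prop.~5.1]{DN}. That route depends on ramification theory
and on the structure theory of valuations on $K(z)$ \cite{APZ1,Dutta1}. Our
contribution is a direct proof of (b), which inspects a single coefficient of a
characteristic polynomial. The choice of coefficient is borrowed from the proof
of Ax's lemma.

Benedetto's conjecture is contained in the following consequence, also due to
Faber.

\begin{corollary}
  \label{cor:roots}
  Suppose that a disk $D$ of finite radius contains every root of a nonconstant
  polynomial $f \in K[z]$. Then $D$ contains a generator of a separable purely
  wild extension of $K$ whose degree is a power of $p$ dividing $\deg(f)$.
\end{corollary}

\begin{proof}
  Any root of $f$ is a center of $D$, and $G_K$ permutes the roots, so $D$ is
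  invariant. Choose $\alpha$ as in~(d). By (c), its degree divides that of each
  irreducible factor of $f$.
\end{proof}

Faber gives two applications to semistable reduction. The one for dynamical
systems \cite[Thm.~B]{Faber} uses his approximation theory only through
Corollary~\ref{cor:roots}. The one for elliptic curves needs a further lemma on
quartic polynomials, whose proof returns to MacLane's theory. We show that
Corollary~\ref{cor:roots} suffices here as well, so that neither application
depends on inductive valuations.

\begin{theoremA}[{\cite[Thm.~A]{Faber}}]
  Every elliptic curve $E_{/K}$ has a semistable Weierstrass equation over some
  separable weakly totally ramified extension $L/K$. One can arrange that
  $[L:K]$ divides $24$ if $p = 2$, divides $12$ if $p = 3$, and divides $4$ or
  $6$ otherwise. When $E$ has potential multiplicative reduction, one can
  arrange that $[L:K] \le 2$.
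\end{theoremA}

Section~\ref{sec:prelim} contains the standard facts and the one lemma that we
need. Ramified Approximation is proved in \S\ref{sec:approximation}, and the
application to elliptic curves follows in \S\ref{sec:elliptic}.


\section{Preliminaries on valuations and disks}
\label{sec:prelim}

We use two textbook facts \cite[Ch.~II, \S2]{Serre}. The valuation $v$ has only
one extension to $K_\alg$, so $G_K$ preserves it. Every finite extension $L/K$,
separable or not, is again complete and discretely valued, and satisfies
\begin{equation}
  \label{eq:ef}
  [L:K] = [v(L^\times) : v(K^\times)] \cdot [\tilde L : \tilde K].
\end{equation}

Let $\mm = \{x \in \CK \colon v(x) > 0\}$. For $x,y \in \CK^\times$, write $x
\sim y$ if $x/y$ belongs to the multiplicative group $1 + \mm$. In that case
$v(x) = v(y)$, and if this value is zero, then $x$ and $y$ have the same
residue.

\begin{lemma}
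  \label{lem:constant}
  If $g \in K[z]$ has no root in a disk $D$, then $g(a) \sim g(b)$ for all $a,b
  \in D$.
\end{lemma}

\begin{proof}
  Write $D = D(a,\rho)$. Each root $\gamma$ of $g$ satisfies $v(a - \gamma) <
  \rho \le v(b-a)$. Taking the product over the roots, with multiplicity, we
  get
  \[
     \frac{g(b)}{g(a)} = \prod_\gamma \left(1 + \frac{b-a}{a-\gamma}\right)
     \in 1 + \mm. \qedhere
  \]
\end{proof}


\section{Ramified Approximation}
\label{sec:approximation}

\begin{proof}[Proof of Ramified Approximation]
  Let $f$ be the minimal polynomial of $\alpha$ over $K$, and let $n =
  \deg(f)$. Take any $x \in K(\alpha)^\times$, and write $x = g(\alpha)$ with
  $g \in K[z]$ and $\deg(g) < n$. The roots of $g$ have degree less than $n$
  over $K$, so none of them lies in $D$. By Lemma~\ref{lem:constant},
  \begin{equation}
    \label{eq:key}
    g(b) \sim x \qquad \text{for all } b \in D.
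  \end{equation}

  (a) Taking $b = \beta$ gives $x \sim g(\beta) \in K(\beta)^\times$. So every
  value and every residue that occurs in $K(\alpha)$ also occurs in $K(\beta)$.

  (b) Let $\alpha_1, \ldots, \alpha_n$ be the roots of $f$, with multiplicity,
  and set
  \[
     P(T) = \prod_{i=1}^n \big(1 + g(\alpha_i)\,T\big).
  \]
  This is symmetric in the $\alpha_i$, so $P \in K[T]$. Write $n = qm$, where
  $q$ is a power of $p$ and $m$ is nonzero in $\tilde K$. As $D$ is
  $G_K$-invariant, it contains every $\alpha_i$, and \eqref{eq:key} gives
  $g(\alpha_i)/x \in 1 + \mm$. Therefore
  \[
     P(T/x) \equiv (1+T)^n \equiv (1+T^q)^m \pmod{\mm}.
  \]
  If $c \in K$ is the coefficient of $T^q$ in $P$, it follows that $c/x^q
  \equiv m \pmod{\mm}$. In other words,
  \[
     x^q \sim c/m \in K^\times.
  \]
  Thus $q\,v(x) \in v(K^\times)$, and when $v(x) = 0$, the residue of $x^q$
  lies in $\tilde K$. Since $x$ was arbitrary, the finite group
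  $v(K(\alpha)^\times)/v(K^\times)$ is killed by $q$, and the residue extension
  is purely inseparable.

  (c) For $L = K(\alpha)$, both factors on the right of \eqref{eq:ef} are
  powers of $p$ by~(b). They divide the corresponding factors for $K(\beta)$
  by~(a).

  (d) Let $\rho < \infty$ be the radius of $D$, and suppose that $\alpha$ is
  inseparable, so that $f' = 0$ and $n \ge 2$. Choose $\varepsilon \in
  K^\times$ with $v(\varepsilon\alpha) \ge n\rho$. The polynomial $h(z) = f(z)
  + \varepsilon z$ is monic of degree $n$, and it is separable because $h' =
  \varepsilon$. Its roots $\gamma_1, \ldots, \gamma_n$ satisfy
  \[
     \sum_{i=1}^n v(\alpha - \gamma_i) = v(h(\alpha)) = v(\varepsilon\alpha)
     \ge n\rho.
  \]
  Hence some $\gamma_i$ lies in $D$. It is separable of degree at most $n$, so
  it is an element of least degree.
\end{proof}

\begin{remark}
  The theorem holds over any nontrivially valued henselian field, for disks in
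  $K_\alg$ of radius $\rho \in v(K_\alg^\times)$. Only the proof of (c) must
  change, since \eqref{eq:ef} can fail, and Ax's argument takes its place. Let
  $\beta_1, \ldots, \beta_d$ be the roots of the minimal polynomial of $\beta$,
  and let $k$ be the largest power of $p$ dividing $d$. The $k$th elementary
  symmetric function of $z - \beta_1, \ldots, z - \beta_d$ is a polynomial $h
  \in K[z]$ of degree $k$. Its leading coefficient $\binom{d}{k}$ is a unit,
  and $v(h(\beta)) \ge k\rho$. As in (d), it has a root in $D$, so $n \le k$.
  The case $\beta = \alpha$ shows that $n$ is a power of $p$, and then $n \le
  k$ gives $n \mid d$ for every $\beta$.
\end{remark}


\section{Elliptic Curves}
\label{sec:elliptic}

Fix a Weierstrass equation
\[
   y^2 + a_1xy + a_3y = x^3 + a_2x^2 + a_4x + a_6
\]
for $E$ over $K$. We use the quantities $b_i, c_4, c_6, \Delta$ and their
transformation formulas from \cite[III.1]{Silverman}. An equation is
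\textbf{semistable} if its coefficients are integral and at least one of $c_4$,
$\Delta$ is a unit. Call $(u,r,s,t) \in K_\alg^\times \times K_\alg^3$
\textbf{admissible} if the substitution
\[
   x = u^2x' + r, \qquad y = u^3y' + u^2sx' + t
\]
yields a semistable equation. In this section, primes refer to that equation.

Admissible quadruples exist \cite[VII.5.4, A.1.4]{Silverman}; the proof there,
by Legendre and Deuring normal forms, does not require perfect fields. Fix one,
and put $\lambda = v(u)$. Composing with an integral translation, an integral
shear, or a scaling by a unit, we see that each of the following moves
preserves admissibility:
\begin{itemize}
\item replace $r$ by any point of $D(r,2\lambda)$, and adjust $t$ accordingly;
\item replace $s$ by any point of $D(s,\lambda)$;
\item replace $t$ by any point of $D(t,3\lambda)$;
\item replace $u$ by any element of valuation $\lambda$.
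\end{itemize}
Here all new entries are taken in $K_\alg$. If $E$ has potential multiplicative
reduction, then $\Delta'$ is not a unit, so $c_4'$ is one. So is $c_6'$,
because $(c_4')^3 - (c_6')^2 = 1728\Delta'$. We call this the
\textbf{multiplicative case}.

\begin{proof}[Proof of Theorem~A]
  We move $r$, then $s$ and $t$, and finally $u$ into a tower $K \subset F
  \subset M \subset L$ of separable weakly totally ramified extensions.

  \medskip
  \noindent \textbf{Step 1:} The choice of $r$. Under $x = u^2x' + r$, the
  polynomials
  \[
     4x^3 + b_2x^2 + 2b_4x + b_6 \qquad \text{and} \qquad
     3x^4 + b_2x^3 + 3b_4x^2 + 3b_6x + b_8
  \]
  become $u^6$ and $u^8$ times their primed counterparts, which have integral
  coefficients. So $D(r,2\lambda)$ contains the roots of the cubic if $p \ne
  2$, and those of the quartic if $p = 2$. By Corollary~\ref{cor:roots}, we may
  assume that $F = K(r)$ is separable and purely wild over $K$, of degree
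  dividing $4$ if $p = 2$, dividing $3$ if $p = 3$, and equal to $1$ otherwise.
  In the multiplicative case we may take $F = K$, since
  \[
     \frac{18b_6 - b_2b_4}{c_4} = r + u^2\,\frac{18b_6' - b_2'b_4'}{c_4'}
     \in K \cap D(r,2\lambda).
  \]

  \medskip
  \noindent \textbf{Step 2:} The choice of $s$ and $t$. After translating $x$
  by $r$, we have $a_i \in F$ and $r = 0$. The transformation formulas become
  \begin{gather*}
    ua_1' = a_1 + 2s, \qquad u^2a_2' = a_2 - a_1s - s^2, \qquad
    u^3a_3' = a_3 + 2t, \\
    u^4a_4' = a_4 - a_3s - a_1t - 2st, \qquad u^6a_6' = a_6 - a_3t - t^2.
  \end{gather*}
  If $p \ne 2$, then $-a_1/2 \in D(s,\lambda)$ and $-a_3/2 \in D(t,3\lambda)$.
  Move $s$ and $t$ to these points, so that $a_1' = a_3' = 0$, and set $M = F$.

  If $p = 2$, then $a_1'$ or $a_3'$ is a unit, for otherwise $c_4'$ and
  $\Delta'$ both reduce to zero. Moving $s$ and $t$ does not change the
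  residues of $a_1'$ and $a_3'$. Suppose that $a_1'$ is a unit. The
  substitution $z = s + uw$ turns $z^2 + a_1z - a_2$ into $u^2(w^2 + a_1'w -
  a_2')$, so the roots of the former lie in $D(s,\lambda)$. By
  Corollary~\ref{cor:roots} over $F$, we may assume that $M = F(s)$ is
  separable and purely wild of degree at most $2$ over $F$. Then move $t$ to
  \[
     \frac{a_4 - a_3s}{a_1 + 2s} = t + u^3\,\frac{a_4'}{a_1'}
     \in M \cap D(t,3\lambda).
  \]
  Suppose instead that $a_3'$ is a unit. The substitution $z = t + u^3w$ turns
  $z^2 + a_3z - a_6$ into $u^6(w^2 + a_3'w - a_6')$. In the same way, we may
  assume that $M = F(t)$ is separable and purely wild of degree at most $2$
  over $F$, and then move $s$ to
  \[
     \frac{a_4 - a_1t}{a_3 + 2t} = s + u\,\frac{a_4'}{a_3'}
     \in M \cap D(s,\lambda).
  \]

  \medskip
  \noindent \textbf{Step 3:} The choice of $u$. Let $e$ be the order of
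  $\lambda$ modulo $v(M^\times)$. If $e = 1$, set $L = M$. Otherwise, obtain
  $L$ by adjoining a root of $z^e + \pi z + \pi$, where $\pi$ is a uniformizer
  of $M$. This polynomial is Eisenstein with nonzero derivative, so $L/M$ is
  separable and totally ramified of degree~$e$. Now $\lambda \in v(L^\times)$,
  and moving $u$ into $L$ gives a semistable equation over $L$.

  It remains to bound $e$. Since $u^ia_i' \in M$, we have $e \mid i$ whenever
  $a_i'$ is a unit. Thus $e \mid 3$ if $p = 2$. If $p \ne 2$, then $a_1' = a_3'
  = 0$, so one of $a_2', a_4', a_6'$ is a unit, and $e$ divides $4$ or $6$. If
  $p = 3$, then $a_2'$ or $a_4'$ is a unit, because $y^2 = x^3 + a$ has $c_4 =
  \Delta = 0$ in characteristic~$3$; hence $e \mid 4$. Altogether, $[L:K] =
  [F:K]\,[M:F]\,e$ divides $4 \cdot 2 \cdot 3$ if $p = 2$, divides $3 \cdot 1
  \cdot 4$ if $p = 3$, and divides $4$ or $6$ otherwise.

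  In the multiplicative case, $F = K$ and $2\lambda = v(c_6/c_4) \in
  v(K^\times)$, so $e \mid 2$. If $p \ne 2$, then $[L:K] = e \le 2$. If $p =
  2$, then $e$ also divides $3$, so $L = M$ and again $[L:K] \le 2$.
\end{proof}


\end{document}
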